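\documentclass{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\eps{\varepsilon}
\def\ni{\noindent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\begin{center}
{\large {\bf Curves of genus $3$ with many points over almost all prime fields}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5ex}

\section{Introduction}

Let $k$ be a field of characteristic different from $2$ and $3$. On the affine plane $s_1+s_2+s_3=0$, put $e_2=s_1s_2+s_2s_3+s_3s_1$ and $e_3=s_1s_2s_3$. The group $S_3$ acts on the quartic $C_{\xi,c_1,c_0}$ with equation
$$(e_2-c_1)^2=4\xi\,(e_3+c_0).$$
Up to coordinates, this is the family of [Mestre]. We apply it to curves with many points over prime fields.

Write $N_q(3)$ for the largest number of points of a curve of genus $3$ over $\F_q$, and put $m_q=\lfloor 2\sqrt q\rfloor$. Serre's bound is $N_q(3)\le q+1+3m_q$, and a curve attaining it is called {\it optimal}. In genus $1$ and $2$ the maximum is known for every $q$ ([Serre]). In genus $3$, a basic question is:

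\medskip\ni
{\it Is $N_p(3)=p+1+3m_p$ for almost all primes $p$?}

\medskip
The closest earlier results are the following (see also [Ritzenthaler] and [Ah-Gr]).

\begin{itemize}
\item Lauter and Serre ([Lauter]) showed that one of the two values $p+1\pm3m_p$ is attained, unless $m_p^2-4p\in\{-3,-4,-8,-11\}$, in which case neither is. The sign, known as Serre's obstruction, is left undetermined.

\item The obstruction is the quadratic character of a value of Igusa's form $\chi_{18}$ ([La-Ri-Zy]), and it can be computed for a given field ([Ritzenthaler], [KNRR]).

\item Optimal curves are known for infinitely many $q$ when $q$ is a square ([Ibukiyama]), in characteristic $2$ ([Na-Ri]), and in characteristic $3$ ([Mestre], which also treats characteristic $7$).

\item By computer, Mestre found an optimal curve in his family for about $90\%$ of the primes below $10^4$.
\end{itemize}

We answer the question affirmatively under a weak form of the Riemann hypothesis for curves over $\Q$. For $1/2\le\theta<1$, consider:

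\medskip\ni
$\mathrm H(\theta)$. {\it For every smooth projective geometrically connected curve $C/\Q$, of genus $g$ and conductor $\mathfrak f$, the function $\Lambda(s)=\mathfrak f^{s/2}((2\pi)^{-s}\Gamma(s))^gL(C,s)$ is entire of order at most $1$, satisfies $\Lambda(s)=\pm\Lambda(2-s)$, and has no zero with $\mathrm{Re}\,s>\theta+1/2$.}

\medskip
Thus $\mathrm H(1/2)$ is the Hasse--Weil conjecture together with the generalized Riemann hypothesis.

\medskip\ni
{\sc Theorem.} {\it Let $\eps>0$.
\begin{itemize}
\item Assume $\mathrm H(\theta)$ for some $\theta<3/4$. For all but $O(X^{1/2+2\theta/3+\eps})$ primes $p\le X$, the cube of every elliptic curve over $\F_p$ is $\F_p$-isogenous to the Jacobian of a smooth plane quartic over $\F_p$.

\item Unconditionally, let $1\le D\le 4X$. For all but $O(X^{2+\eps}D^{-3/2})$ primes $p\le X$, the same conclusion holds for every elliptic curve over $\F_p$ whose trace $t$ satisfies $4p-t^2\ge D$.
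\end{itemize}}

\ni
{\sc Corollary.} {\it
\begin{itemize}
\item If $\mathrm H(\theta)$ holds for some $\theta<3/4$, then
$$N_p(3)=p+1+3\lfloor2\sqrt p\rfloor$$
for a set of primes of density $1$, and for these primes the value $p+1-3m_p$ is also attained. Under $\mathrm H(1/2)$ there are $O(X^{5/6+\eps})$ exceptions up to $X$.

\item Unconditionally, for a set of primes $p$ of density $1$, every integer $p+1-3t$ with $t\in\Z$ and $|t|\le2\sqrt p-p^{1/6+\eps}$ is the number of points of a smooth plane quartic over $\F_p$.
\end{itemize}}

The first point is the theorem for $t=\mp m_p$. The second follows by taking $D$ of order $X^{2/3+\eps}$ on dyadic intervals. The result on optimal curves remains conditional: they have $4p-t^2<4\sqrt p$, whereas the unconditional method stops at $p^{2/3}$.

\medskip
Section 2 computes Serre's obstruction for Mestre's quartics and shows that its translates by isogenies are independent modulo squares. In Section 3 we deduce that, if the obstruction has constant sign on an isogeny class, then this class splits completely in a Kummer cover of a modular curve. The cover is defined over $\Q$, and has large degree and small height.

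An optimal class has at most about $p^{1/4}$ members, while Weil's bound allows about $p^{1/2}$ split points. We therefore average over $p$. Under $\mathrm H(\theta)$ the exponent $1/2$ drops to $\theta-1/2$ (Section 4). Unconditionally it drops to $1/3$, by a version of Stepanov's method over $\Z$ which applies to general covers (Section 5).

\section{The quartics and their twisting factor}

\ni
{\sc Notation.}
\begin{itemize}
\item Elliptic curves are written $E:\ y^2=f(x)=x^3+ax+b$. The twist $\xi y^2=f(x)$ is denoted by $E^\xi$.
\item The abscissas of the points of order $3$ are the roots of $\psi=2ff''-f'^2=3x^4+6ax^2+12bx-a^2$. One has $\psi'=12f$.
\item $\mathfrak H$ is the upper half-plane.
\end{itemize}

\subsection{Formulae}

Let $E,E'$ be elliptic curves over $k$, and let $\varphi:E[3]\to E'[3]$ be a Galois isomorphism preserving the Weil pairing. Over $\overline k$, both curves can be placed in the Hesse pencil so that $\varphi$ becomes the identity on the nine base points. Hence $\varphi$ is induced by a projective transformation of the plane. This transformation is unique, so it is defined over $k$ and commutes with $y\mapsto-y$. It therefore has the form
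$$(x,y)\mapsto\Big(\frac{\alpha x+\beta}{\gamma x+\delta},\ \frac{\nu y}{\gamma x+\delta}\Big).$$
Put $x_0=-\delta/\gamma\in\mathbf P^1(k)$ and $\xi(\varphi)=3x_0$. If $x_1,x_2,x_3$ are three roots of $\psi$, with images $x'_i$, then
\begin{equation}\label{det}
\xi(\varphi)=3\,\frac{\det(1,x_i,x_ix_i')}{\det(1,x_i,x_i')}.
\end{equation}

The next statement is essentially Proposition 2.1 of [Mestre]. We give a proof because we need the exact twists.

\medskip\ni
{\sc Proposition 2.1.} {\it Suppose that $\xi=\xi(\varphi)\ne0,\infty$, and put $c_1=f'(x_0)$, $c_0=f(x_0)$. Then $C_{\xi,c_1,c_0}$ is a smooth quartic, and its Jacobian is $k$-isogenous to $(E^\xi)^2\times E'^{\,\xi}$.}

\medskip
In the variable $s=x-x_0$,
$$f=s^3+\xi s^2+c_1s+c_0,\qquad \psi=3s^4+4\xi s^3+6c_1s^2+12c_0s+\psi_0,$$
where $\psi_0=4\xi c_0-c_1^2$. Since $x_0$ is sent to $\infty$, we have $\psi_0\ne0$. The substitution $x'=-c_0-\psi_0/(3s)$ takes the roots of $\psi$ to those of a polynomial $3x'^4+6Ax'^2+12Bx'+\mathrm{const}$, with
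$$A=\frac{c_1\psi_0-9c_0^2}{3},\qquad B=-\frac{\xi\psi_0^2-9c_0c_1\psi_0+54c_0^3}{27}.$$
The homography induced by $\varphi$ has the same pole as $x'$, and it also sends the four roots to numbers with sum zero. So it equals $\mu x'$ with $\mu\in k^*$, and $E'$ has coefficients $\mu^2A,\mu^3B$.

The $3$-division polynomial of $E'$, evaluated at $\mu x'$, equals $\mu^4\psi_0^3\psi/(27s^4)$. Differentiating this identity at a root of $\psi$ shows that corresponding points of order $3$ satisfy $y'^2=\mu^3\psi_0^2y^2/(9s^2)$. As $y's/y\in k^*$, the element $\mu$ is a square. Thus $E'$ is $k$-isomorphic to $y^2=x^3+Ax+B$.

On $E^\xi$, the function $w=y-s$ has degree $3$ and a triple pole, and
$$s^3+(c_1-2\xi w)s+c_0-\xi w^2=0.$$
The discriminant of this cubic is the quartic polynomial
$$F(w)=-4(c_1-2\xi w)^3-27(c_0-\xi w^2)^2.$$
Its classical invariants $I,J$ satisfy
$$-27I=(18^2\xi)^2A,\qquad -27J=(18^2\xi)^3B.$$
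Hence $F$ has four simple roots, and the Jacobian $y^2=x^3-27Ix-27J$ of the curve $z^2=F(w)$ is $E'^{\,\xi}$.

The Galois closure $C$ of $w$ therefore has geometric group $S_3$, with four branch points of order $2$ and one of order $3$. So it has genus $3$. Its quotients by a transposition, by $A_3$ and by $S_3$ are $E^\xi$, the curve $z^2=F(w)$ and $\mathbf P^1$, which gives the isogeny. Finally, the roots $s_i$ of the cubic satisfy $e_2=c_1-2\xi w$ and $e_3=\xi w^2-c_0$. So $C_{\xi,c_1,c_0}$ is a plane model of $C$, and it is smooth because $C$ has genus $3$. \hfill$\square$

\medskip
In particular, if $\varphi$ comes from a $k$-isogeny of degree $\equiv1\pmod3$, the Jacobian is isogenous to $(E^\xi)^3$.

\subsection{Independence of the twisting factors}

Fix a prime $\ell\equiv1\pmod 3$. For $\tau\in\mathfrak H$, let $E_\tau=\C/(\Z\tau+\Z)$, with $x=\wp$ and $y=\wp'/2$. Let $\xi(\tau)$ be the factor attached to the isogeny $E_\tau\to E_{\ell\tau}$, $z\mapsto\ell z$. It transforms with weight $2$ under $\Gamma_0(\ell)$.

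\medskip\ni
{\sc Proposition 2.2.} {\it The function $\xi$ is meromorphic and nonzero. Let $M=\ell_1\cdots\ell_r$ be a product of distinct primes other than $\ell$, and let $I$ be a nonempty set of divisors of $M$. Then $\prod_{d\in I}\xi(d\tau)$ has odd order at some point of $\mathfrak H$.}

\medskip
We begin with $r=0$. The curve $E_\tau$, with the basis $(\tau/3,1/3)$ of its $3$-torsion, has a Hesse model
$$t_1^3+t_2^3+t_3^3=3\lambda(\tau)\,t_1t_2t_3$$
with origin $(1:-1:0)$. Here $\lambda:\mathfrak H\to\{\lambda\in\C:\lambda^3\ne1\}$ is an unramified covering with group $\Gamma(3)$. Our isogeny respects the bases, so its projective transformation is the identity in these coordinates.

The lines through the origin are parametrized by $\sigma=-(t_1+t_2)/t_3$. The tangent is $\sigma=\lambda$, and the points of order $3$ lie on the lines $\sigma=\infty$ and $\sigma^3=1$. The function $x$ has its pole at $\sigma=\lambda$, and its values on these four lines have sum zero. So $x$ is proportional to
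$$\frac1{\sigma-\lambda}+\frac{3\lambda^2}{4(\lambda^3-1)}.$$
We obtain $x_0$ by taking $\sigma=\lambda(\ell\tau)$. Up to a holomorphic factor without zeros, $\xi(\tau)$ is thus
$$\frac1{\lambda(\ell\tau)-\lambda(\tau)}+\frac{3\lambda(\tau)^2}{4(\lambda(\tau)^3-1)}.$$

Choose $e\in\Z$ with $|\ell+1+9e|\le4$, and let $\gamma=\left(\begin{smallmatrix}1+9e&3e\\3&1\end{smallmatrix}\right)\in\Gamma(3)$. The transformation $\tau\mapsto\gamma^{-1}(\ell\tau)$ has determinant $\ell\ge7$ and trace $\ell+1+9e$. It is therefore elliptic: it fixes some $\tau_0\in\mathfrak H$, with derivative $\neq1$ there. Hence $\lambda(\ell\tau)-\lambda(\tau)$ has a simple zero at $\tau_0$, and $\xi$ has a simple pole.

Now let $r\ge1$, and argue by induction. Write the product as $F(\tau)G(\ell_r\tau)$, where $F$ and $G$ are products over sets of divisors of $M/\ell_r$. Both are modular for $\Gamma=\Gamma_0(\ell M/\ell_r)$. Suppose that the product has even order everywhere. Then $F(\tau)$ and $G(\ell_r\tau)$ have the same set $\mathcal A$ of points of odd order, and $\mathcal A$ is nonempty by induction.

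The set $\mathcal A$ is infinite, closed and discrete. It is stable under $\Gamma$ and under $g^{-1}\Gamma g$, where $g=\mathrm{diag}(\ell_r,1)$. These two groups therefore generate a discrete group. That group contains $\Gamma$ with finite index, so it stabilizes a lattice $L\subset\Q^2$. Since $\Gamma$ acts irreducibly modulo $\ell_r$, the lattice $L\otimes\Z_{\ell_r}$ is homothetic to $\Z_{\ell_r}^2$. For the same reason it is homothetic to $g^{-1}\Z_{\ell_r}^2$, a contradiction. \hfill$\square$

\medskip
The induction step is the argument familiar from the lemmas of Atkin--Lehner and Ihara.

\section{Kummer covers of $X_0(N)$}

\ni
{\sc Notation.}
\begin{itemize}
\item A {\it level} is a list $(\ell,\ell_1,\dots,\ell_r)$ of distinct primes $\equiv1\pmod3$. We put $M=\ell_1\cdots\ell_r$, $N=\ell M$ and $R=2^r$.
\item The letter $c$ denotes an absolute constant, which may change from line to line.
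\item An integer polynomial has {\it size} $\le H$ if its total degree is $\le H$ and its coefficients are $\le e^H$ in absolute value. An element integral over $\Z[u]$ has size $\le H$ if its minimal polynomial does.
\item An integer $t$ with $t^2<4p$ is {\it missing} at $p$ if no smooth plane quartic over $\F_p$ has Weil polynomial $(T^2-tT+p)^3$.
\end{itemize}

\subsection{The covers and their heights}

Fix a level. Let $E_u$ be the curve $y^2=x^3+ux+u$ over $\Q(u)$, whose invariant is $6912u/(4u+27)$. Let $G$ be a cyclic subgroup of order $N$, and $G_d$ its subgroup of order $d$. The field of definition $K_0$ of $G$ is the function field of $X_0(N)$. Its degree $n_0$ over $\Q(u)$ is at most $N^2$.

For $d\mid M$, give $E_u/G_d$ V\'elu's equation, and let $\xi_d\in K_0^*$ be the factor attached to $E_u/G_d\to E_u/G_{\ell d}$. Put $\xi_I=\prod_{d\in I}\xi_d$. On $\mathfrak H$ we have $\xi_d=d^2\kappa(\tau)\xi(d\tau)$, where the meromorphic function $\kappa$ is the ratio between the abscissa on $E_u$ and $\wp$. By Proposition 2.2, if $I$ is nonempty and of even cardinality, then $\xi_I$ is not a square in $K_0\C$. Hence $\Q$ is algebraically closed in
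$$K=K_0\big(\sqrt{\xi_1\xi_d}:\ d\mid M\big),\qquad\text{and}\quad[K:\Q(u)]=2^{R-1}n_0.$$

\ni
{\sc Proposition 3.1.} {\it

$1)$ There is a nonzero $Q\in\Z[u]$ of size $\le N^c$, divisible by $6Nu(4u+27)$, with the following property. Let $Y$ be the finite \'etale $\Z[u,1/Q]$-scheme of cyclic subgroups of order $N$ of $E_u$. Then each $\xi_d$ is a unit on $Y$, and its value at a point is the factor $\xi(\varphi)$ of the corresponding isogeny.

$2)$ The field $K$ is generated over $\Q(u)$ by at most $N$ elements of size $\le N^c$.}

\medskip
Call an algebraic function of $u$ {\it bounded} if it is integral over $\Z[u]$ and all its branches are at most $(2+|u|)^{N^c}$ in absolute value on $\C$. By Cauchy's inequalities, a bounded function of degree $\le N^c$ has size $\le N^c$.

For $P\in E_u[3N]$ nonzero, the function $3N\,x(P)$ is bounded. It is integral because the division polynomial has leading coefficient $3N$. Moreover, if $\omega$ is a shortest period, then $|x(P)|\ll N^2|\omega|^{-2}$. We also have $|\omega|^{-2}\ll1+|u|^{1/2}$, because the Eisenstein series of weights $4$ and $6$ have no common zero, even at the cusp.

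Let $\Nm$ be the norm from $\Q(u,E_u[3N])$ to $\Q(u)$; this extension has degree $\le(3N)^4$. By V\'elu's formula, each $x_i$ and $x_i'$ in (\ref{det}) is a signed sum of at most $2N$ abscissas $x(P)$. Multiplying numerator and denominator by $(3N)^3$ gives $\xi_d=U_d/V_d$, with $U_d$ and $V_d$ bounded and nonzero. Then
$$Q=6Nu(4u+27)\prod_{d\mid M}\Nm(U_dV_d)$$
satisfies 1).

The polynomial $\prod_{P\in G,\,P\neq0}(T-3Nx(P))$ determines $G$. So its value at a suitable integer $0\le T\le N^c$ is a bounded generator of $K_0$. The functions $\eta_d=\xi_d\Nm(V_d)^2$ are bounded, and the $\sqrt{\eta_1\eta_d}$ generate $K$ over $K_0$. This proves 2). \hfill$\square$

\medskip
Let $N^*$ be the absolute value of the product of the leading coefficient of $Q$ and the discriminant of its primitive squarefree part. Then $\log N^*\le N^c$.

For $p\nmid N^*$, let $S_p$ be the set of $b\in\F_p$ above which there is a point $y\in Y(\F_p)$ where all the $\xi_d(y)$ have the same Legendre symbol.

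\subsection{Missing traces give split points}

Say that a level is {\it adapted} to $(p,t)$ if $t^2-4p$ is a square, possibly zero, modulo each of its primes.

\medskip\ni
{\sc Proposition 3.2.} {\it Suppose that $t$ is missing at $p$, that the level is adapted to $(p,t)$, and that $p\nmid N^*$. Then
$$|S_p|\ge c_\eps(4p-t^2)^{1/2-\eps}-N^c,$$
where $c_\eps>0$ depends only on $\eps$.}

\medskip
By the theorems of Deuring and Siegel, the elliptic curves over $\F_p$ of trace $t$ have at least $c_\eps(4p-t^2)^{1/2-\eps}$ distinct invariants. All but $N^c$ of these are invariants of curves $E_b$ with $Q(b)\ne0$. Such a curve has trace $t_b=\pm t$.

Its Frobenius has an eigenvector modulo each prime of the level, so there is a point $y\in Y(\F_p)$ above $b$. For each $d\mid M$, Proposition 2.1 shows that $\left(\frac{\xi_d(y)}p\right)t_b$ is not missing. Thus none of these numbers equals $t$. The symbols are therefore all equal, and $b\in S_p$. \hfill$\square$

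\subsection{Choice of the levels}

Fix a smooth function $W\ge0$, supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$. We use the following standard consequence of the explicit formula ([Iw-Ko], Proposition 5.7 and Theorem 5.11).

Consider the $L$-function of a nonprincipal Dirichlet character, or that of a curve with the analytic continuation and functional equation described in the introduction. Normalize it to have centre $1/2$. Let $d$ be its degree, $\mathfrak f$ its modulus or conductor, and $\lambda(p)$ its coefficients. If it has no zero with $\mathrm{Re}\,s>\theta$, where $\theta\ge1/2$, then for $x\ge 2$
\begin{equation}\label{pnt}
\sum_p\lambda(p)W(p/x)\log p\ll x^\theta(d+\log\mathfrak f).
\end{equation}

We also use the theorem that no Dirichlet $L$-function vanishes in $\mathrm{Re}\,s>7/8$ ([OpenAI]). It is needed only in the next proposition, where any fixed abscissa less than $1$ would do.

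\medskip\ni
{\sc Proposition 3.3.} {\it For $X$ large, there is a set of $X^{o(1)}$ levels, each with $N=X^{o(1)}$ and $2^{R-1}\ge X$, which contains a level adapted to every pair $(p,t)$ with $p\le X$ and $t^2<4p$.}

\medskip
Take the least $r$ with $2^{2^r-1}\ge X$, so that $r=O(\log\log X)$. Put $x=(\log X)^{16}$, and take all levels of length $r+1$ whose primes are $\le2x$. Both $N$ and the number of levels are at most $(2x)^{r+1}=X^{o(1)}$.

Let $\chi$ be the Kronecker character of $t^2-4p$. By (\ref{pnt}) and the prime number theorem,
$$\sum_{\ell}(1+\chi_{-3}(\ell))(1+\chi(\ell))W(\ell/x)\log\ell\ \ge\ x/3-O(x^{7/8}\log X)\ \gg\ x.$$
(If $\chi\chi_{-3}$ is principal, its contribution is positive.) So there are $\gg x/\log x$ suitable primes, which is more than $r+1$. \hfill$\square$

\section{The case where $\mathrm H(\theta)$ holds}

\ni
{\sc Proposition 4.1.} {\it Assume $\mathrm H(\theta)$. For every level with $2^{R-1}\ge X$,
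$$\sum_{X/2<p\le X,\ p\nmid N^*}|S_p|\ll N^cX^{1/2+\theta}\log X.$$}

Let $I$ run over the sets of divisors of $M$ of even cardinality. Put $C_0=X_0(N)$. For $I\ne\emptyset$, let $C_I$ be the smooth projective curve with function field $K_0(\sqrt{\xi_I})$. These curves are geometrically connected. They cover the $u$-line with degree $\le2n_0$, and are unramified outside $\infty$ and the roots of $Q$. So their genus is $\le N^c$.

By Proposition 3.1 these covers extend to finite \'etale covers of $\Z[u,1/Q]$. At a prime $p\nmid N^*$ the branch points stay distinct, so Abhyankar's lemma gives good reduction. The conductor exponents of a curve of genus $g$ over $\Q$ are $O(g^2)$ ([Br-Kr]). All our curves therefore have $\log\mathfrak f\le N^c$.

At a point $y\in Y(\F_p)$, the average of $\left(\frac{\xi_I(y)}p\right)$ over all $I$ is $1$ if the symbols of the $\xi_d(y)$ agree, and $0$ otherwise. Write $a_p(C)=p+1-|C(\F_p)|$. For $p\le2X$ and $p\nmid N^*$ we obtain
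\begin{align*}
|S_p|&\le2^{1-R}\sum_I\sum_{y\in Y(\F_p)}\left(\frac{\xi_I(y)}p\right)\\
&=2^{1-R}\sum_{I\ne\emptyset}\big(a_p(C_0)-a_p(C_I)\big)+O(N^c).
\end{align*}
The error accounts for the points above $\infty$ and the roots of $Q$, and for the term $I=\emptyset$, which is at most $2^{1-R}n_0p\le2n_0$.

Multiply by $W(p/X)\log p$, sum over $p\nmid N^*$, and apply (\ref{pnt}) to each curve, with the weight $\sqrt v\,W(v)$ in place of $W(v)$. Each curve contributes $O(N^cX^{1/2+\theta})$. The primes dividing $N^*$ alter this by $O(N^c\sqrt X\log X)$. Averaging over $I$ gives the proposition. \hfill$\square$

\medskip
We can now prove the first part of the theorem. It suffices to treat the primes in $(X/2,X]$. Put $D=X^{2\theta/3}$.

There are $O(D\sqrt X)$ pairs $(p,t)$ with $0<4p-t^2<D$, since $t$ and $4p-t^2$ determine $p$.

Suppose next that $t$ is missing at $p$ and $4p-t^2\ge D$. We may discard the $X^{o(1)}$ primes dividing $N^*$ for some level of Proposition 3.3. By Proposition 3.2, one of these levels has $|S_p|\gg D^{1/2}X^{-\eps}$. By Proposition 4.1, this happens for $O(X^{1/2+\theta+2\eps}D^{-1/2})$ primes.

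Both counts are $O(X^{1/2+2\theta/3+2\eps})$. At every other prime no trace is missing, and Tate's isogeny theorem concludes the proof. \hfill$\square$

\section{The unconditional case}

\subsection{Weil's bound on average over $p$}

Let $H\ge2$, and let $K=\Q(u,z_1,\dots,z_k)$ be any extension of $\Q(u)$ of degree $n$ in which $\Q$ is algebraically closed. Suppose that $k\le H$ and that each $z_i$ has size $\le H$. Let $P_i\in\Z[u][T]$ be the minimal polynomial of $z_i$, and let $Q_1\in\Z[u]$ be the product of the discriminants of the $P_i$. Put
$$\mathcal B=\Z[u,z_1,\dots,z_k][1/Q_1].$$
This ring is a direct factor of $\bigotimes_i\Z[u,1/Q_1][T]/(P_i)$, so it is finite \'etale over $\Z[u,1/Q_1]$.

Let $S'_p$ be the set of $b\in\F_p$ such that at least $n/H$ homomorphisms $\mathcal B\to\F_p$ send $u$ to $b$.

\medskip\ni
{\sc Proposition 5.1.} {\it Let $4\le X\le n$, and let $\rho$ be an integer with $1\le\rho\le\sqrt X$. The number of primes $p\in(X/2,X]$ with $|S'_p|\ge\rho$ is at most $H^cX^2/\rho^3$.}

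\medskip
We construct two lattices $\Lambda\subset\Lambda'$ of the same rank, independent of $p$. Each prime to be counted divides $[\Lambda':\Lambda]$ to a high power, and Hadamard's inequality bounds this index.

The comparison of Taylor expansions with Frobenius is that of Stepanov and Bombieri ([Bombieri]). Using one determinant for many primes is in the spirit of the determinant method of Heath-Brown and Salberger. The nef class in step a) is of the kind studied by Vojta and Rabindranath.

\medskip
Let $Z$ be the smooth projective complex curve with function field $K\C$, and let $g$ be its genus. Hurwitz's formula gives $g\le nH^c$. Let $\Sigma$ be the polar divisor of $u$, and put $L(\delta)=H^0(Z,\delta\Sigma)$. Write $\partial=d/du$.

A {\it monomial} is a product $u^az^e$ with $0\le e_i<\deg_TP_i$ for all $i$. Let $V_\delta$ be the $\Z$-span of the monomials with $a\le\delta$. We need three elementary facts.

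\begin{itemize}
\item[(i)] Each $z_i$ lies in $L(H)$, and its branches are $\le\exp(H^c)$ on $|u|=1$. So the integer polynomials in $u,z$ of total degree $\le\delta$ span a subgroup of $K$ of rank $\le nH\delta+1$.

\item[(ii)] By B\'ezout's identity, $\mathrm{disc}(P_i)/P_i'(z_i)$ is an integer polynomial in $u,z_i$ of size $\le H^c$. The same then holds for $Q_1\partial z_i$.

\item[(iii)] One has $Q_1L(\delta)\subset\C V_{\delta+H^c}$. Indeed, let $z_e^*$ be the coefficient of $T^e$ in
$$\prod_i\frac{P_i(T_i)}{(T_i-z_i)P'_i(z_i)}.$$
Lagrange interpolation gives $v=\sum_e\Tr(vz_e^*)z^e$. For $v\in L(\delta)$, the trace $\Tr(vQ_1z_e^*)$ is a polynomial in $u$ of degree $\le\delta+H^c$, by (i) and (ii).
\end{itemize}

Fix an integer $J$ with $\rho\le J\le X/2$.

\medskip\ni
a) {\it Prescribing jets along the diagonal.} On $Z\times Z$, let $F_i$ be the class of a fibre of the $i$-th projection, and let $\Delta$ be the diagonal. We claim that
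$$(2g+1)F_1+2F_2-\Delta$$
is nef. It is positive on fibres. Let $\Gamma$ be any other irreducible curve, and put $d_i=\Gamma\cdot F_i\ge1$. Adjunction, together with Hurwitz's formula for the second projection, gives $\Gamma^2\ge-2gd_1$. The Hodge index theorem then gives
$$(\Gamma\cdot\Delta-d_1-d_2)^2\le2g(2d_1d_2-\Gamma^2)\le4gd_1(d_2+g)\le(gd_1+d_2+g)^2.$$
So $\Gamma\cdot\Delta\le(2g+1)d_1+2d_2$, as claimed.

Let $\mathcal L=\mathcal O(a_1\Sigma)\boxtimes\mathcal O(a_2\Sigma)$, where
$$na_1>2g-2+(2g+1)J,\qquad na_2>2g-2+2J,\qquad a_1\ge4J+H^3.$$
Since $J\le n$, we can take $a_1\le H^cJ$ and $0\le a_2\le H^c$. By the claim, the difference between $\mathcal L(-J\Delta)$ and the canonical class is ample. By Kodaira vanishing, every section of $\mathcal L$ on the thickened diagonal $J\Delta$ extends to $Z\times Z$.

Let $v\in V_J\subset L(J+H^3)$, viewed on the first factor, and let $0\le i<J$. Then $v\,(u_2-u_1)^i/i!$ defines a section of $\mathcal L$ on $J\Delta$. This needs checking only above $u=\infty$. If $t_1,t_2$ are copies of a local parameter there, then $t_1^{m+J}\in(t_2^m,(t_1-t_2)^J)$ for every $m\ge0$. So on $J\Delta$ a pole of order $m$ in the second variable is absorbed by a pole of order $m+J$ in the first, and our bound on $a_1$ suffices.

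Extend this section to $Z\times Z$, and multiply it by $Q_1(u_1)Q_1(u_2)$. By (iii), the result lies in $V_{\delta_1}\otimes V_{\delta_2}\otimes\C$, with $\delta_1\le H^cJ$ and $\delta_2\le H^c$. Define
$$\alpha:V_{\delta_1}\otimes V_{\delta_2}\to\mathcal B^J,\qquad v_1\otimes v_2\mapsto(v_1\partial^jv_2)_{0\le j<J},$$
and let $\Lambda$ be the image of $\alpha$. We have shown that $\Lambda\otimes\C$ contains the vector $\omega(v,i)$ whose $j$-th entry is
$$0\quad(j<i),\qquad\qquad\binom ji\,v\,Q_1\,\partial^{j-i}Q_1\quad(j\ge i).$$
This vector has entries in $\Z[u,z]$, so it lies in $\Lambda\otimes\Q$. Let $\Lambda'$ be the group generated by $\Lambda$ and all the $\omega(v,i)$. Then $[\Lambda':\Lambda]$ is finite.

\medskip\ni
b) {\it Divisibility of the index.} Let $p\in(X/2,X]$ satisfy $|S_p'|\ge\rho$. Choose $\rho$ elements $b\in S'_p$, and let $\mathcal P$ be the set of $\F_p$-points of $\mathcal B$ above them. Then $|\mathcal P|\ge n\rho/H$.

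At a point $P\in\mathcal P$ above $b$, the completion of $\mathcal B/p$ is $\F_p[[u-b]]$, and $h=u^p-u$ is a uniformizer. As $J<p$, we can define
$$\beta:\mathcal B^J\to\bigoplus_{P\in\mathcal P}\F_p[[u-b]]/(u-b)^J,\qquad(w_j)\mapsto\sum_{j<J}w_j\frac{h^j}{j!}.$$

The restriction of $\beta$ to $\Lambda'$ is surjective. Indeed, the $z^e$ span each fibre $\mathcal B/(p,u-b)$. Since $\rho\le J$, interpolation in $u$ shows that the elements of $V_J$ take arbitrary values on $\mathcal P$. It remains to note that $\beta(\omega(v,i))$ begins with $Q_1^2v\,h^i/i!$, and that $Q_1$ is a unit.

On the other hand, $h\equiv b-u$ modulo $(u-b)^p$. For $v\in\mathcal B$, Taylor's formula therefore gives
$$\sum_{j<J}\partial^jv\,\frac{h^j}{j!}\equiv v(P)\equiv v^p\pmod{(u-b)^J}.$$
Thus $\beta\alpha(v_1\otimes v_2)$ is the image of $v_1v_2^p$. This is a polynomial in $u,z$ of total degree $\le H^cX$. By (i), $\dim\beta(\Lambda)\le nH^{c'}X$ for an absolute constant $c'>0$.

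Since $\Lambda'/\Lambda$ surjects onto $\beta(\Lambda')/\beta(\Lambda)$, we obtain
\begin{equation}\label{low}
\mathrm{ord}_p[\Lambda':\Lambda]\ge n\big(J\rho/H-H^{c'}X\big).
\end{equation}

\ni
c) {\it Size of the index.} We have
$$Q_1^j\partial^j=(Q_1\partial-(j-1)Q_1')\circ\cdots\circ(Q_1\partial-Q_1')\circ(Q_1\partial).$$
Let $v_1\in V_{\delta_1}$ and $v_2\in V_{\delta_2}$ be monomials, and let $j<J$. By (ii), $v_1Q_1^j\partial^jv_2$ is an integer polynomial in $u,z$ of total degree $\le H^cJ$. The absolute values of its coefficients have sum $\le\exp(H^cJ\log X)$. By (i), the rank $s$ of $\Lambda$ is therefore at most $nH^cJ^2$.

To $(w_j)\in\Lambda'$ attach the list of coefficients of all the polynomials $\Tr(z^eQ_1^jw_j)\in\Z[u]$. The trace form is nondegenerate, so these integer coordinates define an embedding of $\Lambda'$. By (i), Cauchy's inequalities and the bound $n\le H^H$, the coordinates of the generators $\alpha(v_1\otimes v_2)$ are at most $\exp(H^cJ\log X)$.

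The index $[\Lambda':\Lambda]$ is at most the absolute value of any nonzero $s\times s$ minor of their coordinate matrix. Hadamard's inequality gives
\begin{equation}\label{up}
\log[\Lambda':\Lambda]\le nH^cJ^3\log X.
\end{equation}

\ni
d) {\it Conclusion.} Take $J=\lceil2H^{c'+1}X/\rho\rceil$, which is $\ge\rho$. If $J>X/2$, then $\rho\le H^c$ and the proposition is trivial. Otherwise, by (\ref{low}), each prime to be counted contributes at least $nX\log(X/2)$ to the left side of (\ref{up}). The number of these primes is thus at most $H^cJ^3/X$, which gives the stated bound. \hfill$\square$

\subsection{End of the proof of the theorem}

It again suffices to treat the primes in $(X/2,X]$. We may suppose that $D\ge X^{2/3}$, since otherwise the bound is trivial.

For each level of Proposition 3.3, apply Proposition 5.1 to the field $K$ of Section 3.1. This field has degree $n=2^{R-1}n_0\ge X$. By Proposition 3.1 we may take $H=N^c=X^{o(1)}$, with $H\ge n_0$. Discard the $X^{o(1)}$ primes which, for some level, divide $N^*$ or all the coefficients of $Q_1$.

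Over $\Z[u,1/(QQ_1)]$, the ring $\mathcal B$ agrees with the one obtained from $Y$ by adjoining the $\sqrt{\xi_1\xi_d}$, since both are finite \'etale with fraction field $K$. So if $b\in S_p$ and $Q_1(b)\ne0$, at least $2^{R-1}\ge n/H$ rational points of $\mathcal B$ lie above $b$. Hence $|S'_p|\ge|S_p|-\deg Q_1$.

Now suppose that $t$ is missing at $p$ and $4p-t^2\ge D$. By Proposition 3.2, for $X$ large some level satisfies $|S'_p|\ge\rho$, where $\rho=\lfloor D^{1/2}X^{-\eps}\rfloor\le\sqrt X$. By Proposition 5.1 there are $O(X^{2+4\eps}D^{-3/2})$ such primes. This proves the second part of the theorem. \hfill$\square$

\medskip\ni
{\sc Remarks 5.2.}

1) Weil's bound alone gives $|S_p|\le N^c\sqrt p$. This excludes no isogeny class, even in the middle of the Hasse interval. Proposition 5.1 gives $|S_p|\le p^{1/3+\eps}$ for almost all $p$. Any exponent less than $1/4$ in place of $1/3$ would make the density statement for $N_p(3)$ unconditional.

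2) Exceptional primes do occur. By [Lauter], there is no optimal curve for a large prime of the form $x^2+1$, $x^2+2$, $x^2+x+1$ or $x^2+x+3$. Conjecturally the number of such primes up to $X$ has order $\sqrt X/\log X$.

\bigskip\ni
{\sc References.}

\medskip\ni
[Ah-Gr] K. Ahrens, J. Grantham, On a remark of Serre, arXiv:2508.11048.

\medskip\ni
[Bombieri] E. Bombieri, Counting points on curves over finite fields (d'apr\`es S. A. Stepanov), {\it S\'eminaire Bourbaki}, expos\'e 430 (1973).

\medskip\ni
[Br-Kr] A. Brumer, K. Kramer, The conductor of an abelian variety, {\it Compositio Math.} 92 (1994), 227--248.

\medskip\ni
[Ibukiyama] T. Ibukiyama, On rational points of curves of genus 3 over finite fields, {\it Tohoku Math. J.} 45 (1993), 311--329.

\medskip\ni
[Iw-Ko] H. Iwaniec, E. Kowalski, {\it Analytic Number Theory}, AMS Colloquium Publications 53, 2004.

\medskip\ni
[KNRR] M. Kirschmer, F. Narbonne, C. Ritzenthaler, D. Robert, Spanning the isogeny class of a power of an ordinary elliptic curve over a finite field, arXiv:2004.08315.

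\medskip\ni
[La-Ri-Zy] G. Lachaud, C. Ritzenthaler, A. Zykin, Jacobians among abelian threefolds: a formula of Klein and a question of Serre, {\it Math. Res. Lett.} 17 (2010), 323--333.

\medskip\ni
[Lauter] K. Lauter, The maximum or minimum number of rational points on genus three curves over finite fields, with an appendix by J.-P. Serre, {\it Compositio Math.} 134 (2002), 87--111.

\medskip\ni
[Mestre] J.-F. Mestre, Courbes de genre 3 avec $S_3$ comme groupe d'automorphismes, arXiv preprint, February 2010.

\medskip\ni
[Na-Ri] E. Nart, C. Ritzenthaler, Genus 3 curves with many involutions and application to maximal curves in characteristic 2, arXiv:0905.0546.

\medskip\ni
[OpenAI] OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\mathrm{Re}\,s>7/8$, preprint, 30 September 2026, github.com/openai/math.

\medskip\ni
[Ritzenthaler] C. Ritzenthaler, Optimal curves of genus 1, 2 and 3, arXiv:1101.5871.

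\medskip\ni
[Serre] J.-P. Serre, {\it Rational Points on Curves over Finite Fields}, Documents Math\'ematiques 18, Soci\'et\'e Math\'ematique de France, 2020.

\end{document}
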